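# The two tropical intersection products agree cell by cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katz and Rau proved that the Allermann–Rau product of tropical cycles in $\mathbb R^n$ equals Mikhalkin's stable intersection. We give a short proof from the definitions. The main step is an identity for a single polyhedron: slicing it by $r$ hyperplanes in succession gives the term that the fan displacement rule assigns to it for the vector $(t,t^2,\dots,t^r)$, with $t>0$ small. The same identity shows that the rule is independent of the generic vector and that the product is balanced.

## 1. The theorem

### Definitions

An *integer affine function* $h$ has an integer linear part $\dot h$ and a real constant term. *Polyhedra* are nonempty and are cut out by finitely many integer affine inequalities. Let $N_\sigma$ be the lattice of integer vectors parallel to a polyhedron $\sigma$. For a facet $\tau$ of $\sigma$, let $u_{\sigma/\tau}\in N_\sigma$ represent the generator of $N_\sigma/N_\tau$ that points into $\sigma$.

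A *$d$-chain* is a formal integer combination $Z=\sum\omega(\sigma)\langle\sigma\rangle$ of the $d$-cells of a finite polyhedral complex. It is a *(tropical) cycle* if it is balanced, that is, if
$$b_\tau:=\sum_{\sigma\supset\tau}\omega(\sigma)\,u_{\sigma/\tau}\in N_\tau\qquad\text{for every $(d-1)$-cell }\tau .$$

Let $\varphi$ be a continuous function that is integer affine on each cell of a cycle $Z$, after subdividing if necessary. Write $\dot\varphi_\sigma$ for its linear part on $\sigma$. Its *divisor* [AR, §3] is
$$\varphi\cdot Z=\sum_\tau\Big(\sum_{\sigma\supset\tau}\omega(\sigma)\,\dot\varphi_\sigma(u_{\sigma/\tau})-\dot\varphi_\tau(b_\tau)\Big)\langle\tau\rangle. \tag{1}$$
As usual, cycles with a common subdivision are identified. Formula (1) respects this, since a new $(d-1)$-cell through the relative interior of an old $d$-cell gets weight $0$.

Let $X,Y$ be cycles in $\mathbb R^n$ of dimensions $k,l$. Their **Allermann–Rau product** is
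$$X\bullet Y=\pi_*\big(\max(x_1-y_1,0)\cdots\max(x_n-y_n,0)\cdot(X\times Y)\big),\qquad \pi(x,y)=x .$$
We will see that the cycle in parentheses lies on the diagonal. There $\pi$ is a lattice isomorphism, so $\pi_*$ just transports the weights. (Katz uses $\min(0,y_i-x_i)$ and the opposite sign in (1), which gives the same product.)

The **stable intersection** $X\cdot_vY$ is given by the fan displacement rule [FS, Mik]. Let $\gamma$ be a cell of dimension $k+l-n$ in the complex formed by the intersections of cells of $X$ with cells of $Y$. Choose $p$ in its relative interior, and put $C_p\sigma=\mathbb R_{\ge0}(\sigma-p)$. The weight of $\gamma$ is
$$\sum_{\substack{\sigma,\sigma'\supset\gamma\\ C_p\sigma\,\cap\,(C_p\sigma'+v)\neq\emptyset}}\omega_X(\sigma)\,\omega_Y(\sigma')\,[\mathbb Z^n:N_\sigma+N_{\sigma'}]. \tag{2}$$
Here $\sigma$ runs over the $k$-cells of $X$ and $\sigma'$ over the $l$-cells of $Y$. The vector $v\in\mathbb R^n$ is *generic*: it lies on the boundary, in $\mathbb R^n$, of none of the finitely many cones $C_p\sigma-C_p\sigma'$.

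**Theorem A** (Katz [K, Theorem 4.4 and Proposition 5.6]; Rau [R]). *For all tropical cycles $X,Y$ in $\mathbb R^n$ and every generic $v$,*
$$X\bullet Y=X\cdot_vY .$$

The cycles need not be fans, their dimensions are arbitrary, and their weights may be negative.

### Previous proofs

Allermann and Rau conjectured Theorem A in [AR]. I know of four proofs.

* **Katz** [K] identifies both products with the cup product on a toric variety. He uses the Fulton–Sturmfels theorem, equivariant Chow cohomology and toric resolution of singularities.
* **Rau** [R, §§1.2–1.4] shows that the Allermann–Rau product commutes with passing to stars, and computes it for transversal intersections. He concludes with the theory of rational equivalence: translates are equivalent, and equivalence respects products and degrees.
* **Jensen and Yu** [JY, Proposition 2.15] reduce to one hyperplane, where the comparison is a short computation. The reduction needs the fact that stable intersection with a linear space is an iterated stable intersection with hyperplanes. This is one of three lemmas whose proofs they call "elementary but difficult" and give in an appendix. Independence of $v$ rests on a separate lemma, that push-forwards are balanced.
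* **Mihatsch** [Mih] proves a generalization to $\delta$-forms by a limit argument with currents.

The proofs of Rau and of Jensen–Yu are the simplest of these. In each, a short final step rests on a theory of cycles developed beforehand.

### What is new

The proof below replaces that theory by Lemma 1, a statement about one polyhedron. The lemma involves no balancing, and its proof is triangular linear algebra. Balancing enters only through the observation that a cycle can be sliced from either side of a hyperplane with the same result (Lemma 2).

The proof quotes no theorem of tropical or toric intersection theory. It does not use rational equivalence, reduction to stars, the projection formula, or commutativity or associativity of either product. Nor does it assume that (2) is independent of $v$, or that the successive divisors defining $X\bullet Y$ are balanced. Both facts follow from the same two lemmas.

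Several ingredients are known. Lemma 2(b) is the hyperplane computation of [JY], and induction on hyperplanes already appears in [FS]. For linear spaces, the index computation in Lemma 1 is in [R, §1.3]. Wall-crossing is the standard way to show that a tropical degree is constant [GKM, JY]. The vector $(t,t^2,\dots,t^r)$ is the lexicographic perturbation of linear programming [C]. The contribution here is to make the comparison on individual, unbalanced cells and to derive everything else from it.

## 2. Slicing one polyhedron

We define two operations on a $d$-dimensional polyhedron $\sigma\subset\mathbb R^m$ and extend them linearly to chains. In this section chains are formal sums, and subdivisions are not identified.

**Slicing.** For an integer affine function $h$, put
$$D_h\langle\sigma\rangle=[\mathbb Z:\dot h(N_\sigma)]\;\langle\sigma\cap\{h=0\}\rangle$$
if $h$ is positive somewhere on $\sigma$ and $\sigma\cap\{h=0\}$ is nonempty of dimension $d-1$. Otherwise put $D_h\langle\sigma\rangle=0$. Intersecting the cells of a complex with $\{h=0\}$ gives a complex, so $D_h$ takes chains to chains.

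**Displacement.** Let $H=(h_1,\dots,h_r):\mathbb R^m\to\mathbb R^r$ be integer affine. Let $K_\sigma$ be the rational polyhedral cone $\mathbb R_{\ge0}H(\sigma)$ if $0\in H(\sigma)$, and let $K_\sigma=\emptyset$ otherwise. Call $v\in\mathbb R^r$ *generic* for a chain if it avoids the boundary, in $\mathbb R^r$, of $K_\sigma$ for every $d$-cell $\sigma$. For such $v$, put
$$S_{H,v}\langle\sigma\rangle=[\mathbb Z^r:\dot H(N_\sigma)]\;\langle\sigma\cap H^{-1}(0)\rangle$$
if $v\in K_\sigma$ and $\sigma\cap H^{-1}(0)$ has dimension $d-r$. Otherwise put $S_{H,v}\langle\sigma\rangle=0$. The index is finite, because a cone $K_\sigma$ containing a generic vector has dimension $r$.

Let $v(t)=(t,t^2,\dots,t^r)$. For small $t>0$, a nonzero linear form has at $v(t)$ the sign of its first nonzero coefficient. Hence, for small $t>0$, the vector $v(t)$ is generic, and whether it lies in $K_\sigma$ does not depend on $t$.

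**Lemma 1.** *For every polyhedron $\sigma$ and all sufficiently small $t>0$,*
$$D_{h_1}\cdots D_{h_r}\langle\sigma\rangle=S_{H,v(t)}\langle\sigma\rangle .$$

*Proof.* Put $\sigma_i=\sigma\cap\{h_{i+1}=\dots=h_r=0\}$, so that
$$\sigma\cap H^{-1}(0)=\sigma_0\subseteq\sigma_1\subseteq\dots\subseteq\sigma_r=\sigma .$$
Both sides vanish unless $\sigma_0$ is nonempty of dimension $d-r$, so assume that it is. We claim that
$$v(t)\in K_\sigma\ \text{ for small }t\iff\text{each $h_i$ is positive somewhere on }\sigma_i. \tag{3}$$
The right side says that, for each $i$, the cone $K_\sigma$ contains a vector
$$w_i=(*,\dots,*,1,0,\dots,0)$$
with the $1$ in position $i$.

Given such vectors, solve the triangular system $v(t)=\sum a_iw_i$, starting from the last coordinate. This gives $a_i=t^i+O(t^{i+1})>0$, so $v(t)\in K_\sigma$.

Conversely, suppose $v(t)\in K_\sigma$ for small $t$. In each nontrivial linear inequality $\ell\ge0$ defining $K_\sigma$, the first nonzero coefficient is then positive. So for small $t$ the inequality also holds at $(t,\dots,t^i,0,\dots,0)$. Dividing this vector by $t^i$ gives $w_i$. This proves (3).

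If the conditions in (3) fail, both sides of the lemma vanish. Suppose they hold. Then $h_i$ takes both a positive value and the value $0$ on $\sigma_i$, so $\dim\sigma_{i-1}<\dim\sigma_i$. These $r$ drops in dimension add up to $r$, so each equals $1$. Therefore
$$D_{h_i}\langle\sigma_i\rangle=m_i\langle\sigma_{i-1}\rangle,\qquad m_i=[\mathbb Z:\dot h_i(N_{\sigma_i})],$$
and $N_{\sigma_{i-1}}$ is the kernel of $\dot h_i$ on $N_{\sigma_i}$.

Choose $u_i\in N_{\sigma_i}$ with $\dot h_i(u_i)=m_i$. Then $N_\sigma=N_{\sigma_0}\oplus\mathbb Zu_1\oplus\dots\oplus\mathbb Zu_r$. The map $\dot H$ kills $N_{\sigma_0}$, and the matrix $(\dot h_j(u_i))$ is triangular with diagonal $m_1,\dots,m_r$. Hence $[\mathbb Z^r:\dot H(N_\sigma)]=m_1\cdots m_r$. ∎

The definition of $S_{H,v}$ does not refer to a basis of $\mathbb Z^r$. So Lemma 1 applies in any basis $e_1,\dots,e_r$ of $\mathbb Z^r$. Writing $H=\sum g_ie_i$, we get for every chain $Z$ and small $t>0$
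$$D_{g_1}\cdots D_{g_r}Z=S_{H,\;te_1+t^2e_2+\dots+t^re_r}\,Z. \tag{4}$$

## 3. Balancing

**Lemma 2.** *Let $Z$ be a $d$-chain.*

(a) *$Z$ is a cycle if and only if $D_hZ=D_{-h}Z$, as formal sums, for every integer affine $h$.*

(b) *If $Z$ is a cycle, then $\max(h,0)\cdot Z=D_hZ$.*

*Proof.* Two kinds of cell occur in $D_{\pm h}Z$.

1. *Cuts $\sigma\cap\{h=0\}$, where $h$ takes both signs on $\sigma$.* A cut has coefficient $\omega(\sigma)[\mathbb Z:\dot h(N_\sigma)]$ in both $D_hZ$ and $D_{-h}Z$.
2. *Cells $\tau\subset\{h=0\}$ of dimension $d-1$ in the original complex.* For $\sigma\supset\tau$, the integer $\dot h(u_{\sigma/\tau})$ generates $\dot h(N_\sigma)$ and has the sign of $h$ on $\sigma\setminus\tau$. So the coefficient of $\tau$ in $D_{\pm h}Z$ is
$$\sum_{\sigma\supset\tau}\omega(\sigma)\max\big(\pm\dot h(u_{\sigma/\tau}),0\big).$$

Subtracting gives
$$D_hZ-D_{-h}Z=\sum_{\tau\subset\{h=0\}}\dot h(b_\tau)\,\langle\tau\rangle .$$
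Now $b_\tau\in N_\tau$ if and only if $\dot h(b_\tau)=0$ for all integer affine $h$ vanishing on $\tau$. This proves (a).

For (b), subdivide $Z$ along $\{h=0\}$ and apply (1) to $\varphi=\max(h,0)$. A $(d-1)$-cell not contained in $\{h=0\}$ gets weight $0$, since either $\varphi=h$ on all adjacent $d$-cells or $\varphi=0$ on all of them. For a $(d-1)$-cell $\tau\subset\{h=0\}$ we have $\dot\varphi_\tau=0$ and $\dot\varphi_\sigma(u_{\sigma/\tau})=\max(\dot h(u_{\sigma/\tau}),0)$. In case 2 this gives the stated coefficient. In case 1 only the positive half of $\sigma$ contributes, and it contributes $\omega(\sigma)[\mathbb Z:\dot h(N_\sigma)]$. ∎

## 4. Proof of the theorem

We prove a statement for an arbitrary map $H$. Theorem A is the case $H(x,y)=x-y$.

**Theorem B.** *Let $Z$ be a cycle in $\mathbb R^m$, and let $H=(h_1,\dots,h_r):\mathbb R^m\to\mathbb R^r$ be integer affine. For every generic $v$,*
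$$\max(h_1,0)\cdots\max(h_r,0)\cdot Z=S_{H,v}Z,$$
*and each successive divisor on the left is a cycle.*

*Proof.* **Step 1: $S_{H,v}Z$ does not depend on the generic vector $v$.** Choose finitely many rational linear hyperplanes in $\mathbb R^r$ whose union contains the boundaries of all the $K_\sigma$. Then $S_{H,v}Z$ is constant on each open chamber of this arrangement, and any generic $v$ can be moved into a chamber without changing it. So it suffices to compare two chambers that share a wall.

Choose a basis $e_1,\dots,e_r$ of $\mathbb Z^r$ such that $e_1,\dots,e_{r-1}$ span the hyperplane of the wall and, if $r>1$, the vector $e_1$ lies in the relative interior of the wall. To do so, take a primitive vector in that relative interior, extend it to a lattice basis of the hyperplane, and then extend to $\mathbb Z^r$. For small $t>0$, the two vectors
$$te_1+\dots+t^{r-1}e_{r-1}\pm t^re_r$$
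lie one in each chamber. Write $H=\sum g_ie_i$. By (4), applied to the bases $e_1,\dots,e_{r-1},\pm e_r$, the two values of $S_{H,v}Z$ are
$$D_{g_1}\cdots D_{g_{r-1}}\big(D_{\pm g_r}Z\big).$$
They are equal by Lemma 2(a).

**Step 2: if $Z$ is a cycle, so is $D_hZ$.** Let $g$ be any integer affine function. By (4), applied to the bases $(\pm1,0),(0,1)$, both $D_gD_hZ$ and $D_{-g}D_hZ$ have the form $S_{(g,h),v}Z$ with $v$ generic. They are equal by Step 1, so $D_hZ$ is a cycle by Lemma 2(a).

**Step 3: conclusion.** By Step 2 we may apply Lemma 2(b) $r$ times. Lemma 1 and Step 1 then give
$$\max(h_1,0)\cdots\max(h_r,0)\cdot Z=D_{h_1}\cdots D_{h_r}Z=S_{H,v(t)}Z=S_{H,v}Z .\qquad∎$$

In particular, the order of the divisors does not matter, since permuting the $h_i$ only changes the basis of $\mathbb Z^r$.

*Proof of Theorem A.* The chain $X\times Y$, with weights $\omega_X(\sigma)\omega_Y(\sigma')$, is a cycle: balancing at $\tau\times\sigma'$ follows from that of $X$ at $\tau$, and likewise for $\sigma\times\tau'$. Apply Theorem B to it with $H(x,y)=x-y$, so that $H^{-1}(0)$ is the diagonal.

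Disjoint cells $\sigma,\sigma'$ contribute nothing. If $p\in\sigma\cap\sigma'$, then
$$\pi\big((\sigma\times\sigma')\cap H^{-1}(0)\big)=\sigma\cap\sigma',\qquad \dot H(N_{\sigma\times\sigma'})=N_\sigma+N_{\sigma'},\qquad K_{\sigma\times\sigma'}=C_p\sigma-C_p\sigma' .$$
So the two notions of genericity agree, and $v\in K_{\sigma\times\sigma'}$ means exactly that $C_p\sigma$ meets $C_p\sigma'+v$. By Theorem B, $X\bullet Y$ is a combination of the $(k+l-n)$-cells $\gamma$ of the intersection complex. The weight of $\gamma$ is the sum (2) restricted to the pairs with $\sigma\cap\sigma'=\gamma$.

This restriction removes no term. If $\sigma,\sigma'$ occur in (2), then $C_p\sigma-C_p\sigma'$ contains a generic vector, so it has dimension $n$. Hence $\dim(\sigma\cap\sigma')\le k+l-n$. The cell $\sigma\cap\sigma'$ contains $\gamma$, so it equals $\gamma$. ∎

## 5. Remarks

**Katz's formulations.** Theorem A holds for all polyhedral structures on $X$ and $Y$, and its left side does not depend on them. So the displacement rule is invariant under subdivision. In particular one may refine the two stars at $\gamma$ before evaluating (2), as in [K, Definition 5.2]. This gives [K, Proposition 5.6].

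For a complete rational fan $\Delta$, Fulton and Sturmfels [FS] identify $A^j(X(\Delta))$ with the group of balanced weights on the codimension-$j$ cones of $\Delta$, the Minkowski weights. The cup product of Minkowski weights is given by (2) for a sufficiently general $v$. In this notation, Theorem A for fans reads $c_1\bullet c_2=c_1\cup c_2$, which is [K, Theorem 4.4]. The result of [FS] is needed only to interpret (2) in Chow cohomology.

**An example.** Take the curves used as the running example in [K]. The curve $X$ has rays $\rho_1,\rho_2,\rho_3$ through $(1,0),(0,1),(-1,-1)$, each of weight $1$. The curve $Y$ has rays $\nu_1,\nu_2,\nu_3$ through $(1,0),(-2,1),(0,-1)$, of weights $2,1,1$. Use lattice coordinates $a,b\ge0$ on each cell $\rho_i\times\nu_j$.

* On $\rho_1\times\nu_3$ we have $H=(a,b)$, and $D_{h_1}D_{h_2}$ gives the origin with weight $1$.
* On $\rho_2\times\nu_2$ we have $H=(2b,a-b)$. Here $D_{h_2}$ gives the ray $a=b$ with weight $1$, and $D_{h_1}$ then gives the origin with weight $2$.
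* The other seven cells give $0$.

These two pairs are exactly those for which $\rho_i$ meets $\nu_j+(t,t^2)$ for small $t>0$, and their lattice indices are $1$ and $2$. Both products therefore have degree $3$, and they agree term by term.
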